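# Short proofs of the intersection formulas and of strict specialization for Segre numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Cutkosky proved the Gaffney–Gassler intersection formulas over arbitrary Noetherian local rings. They also showed that an exceptional component lying over a hypersurface forces a specific Segre number to increase. We give short proofs of both theorems using bigraded Hilbert polynomials. The second theorem comes from the Artin–Rees lemma and one exact sequence, with no general elements, cycles or reduction to surfaces. The argument also gives a lower bound for the increase, valid in every Noetherian local ring.

## 1. Results

Let $(R,\mathfrak m,\kappa)$ be a Noetherian local ring of dimension $d$, and let $I$ be a proper ideal. We assume $d\ge2$, since otherwise the statements below are empty. Put
$$\mathcal R=\bigoplus_{v\ge0}I^v,\qquad G=\operatorname{gr}_I(R)=\mathcal R/I\mathcal R .$$
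Length is denoted by $\ell$. For a polynomial $P(v,n)$, let $\langle P\rangle_{a,b}$ be $a!\,b!$ times the coefficient of $v^an^b$. We identify a function that is polynomial for $v,n\gg0$ with that polynomial. The *polar multiplicities* and *Segre numbers* are
$$m_i(I,R)=\big\langle \ell(\mathfrak m^nI^v/\mathfrak m^{n+1}I^v)\big\rangle_{i,\,d-1-i},\qquad c_i(I,R)=\Big\langle \sum_{u\le v}\ell(G_u/\mathfrak m^{n+1}G_u)\Big\rangle_{i,\,d-i},$$
and $\nu_i=m_i+c_i$.

Let $B$ be the blow-up of $\operatorname{Spec}R$ along $\mathfrak mI$. Let $E_I$ and $E_{\mathfrak m}$ be the Cartier divisors defined by $I\mathcal O_B$ and $\mathfrak m\mathcal O_B$. Write $[E_I]=[E_I]^U+[E_I]^0$, where $[E_I]^0$ consists of the components that map to the closed point.

The two main theorems of [CC] are as follows.

**Theorem A.** *For $1\le i\le d-1$,*
$$\begin{aligned}
m_i(I,R)&=-\int_B(-E_I)^i(-E_{\mathfrak m})^{d-i}\cdot[B],\\
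c_i(I,R)&=-\int_B(-E_I)^{i-1}(-E_{\mathfrak m})^{d-i}\cdot[E_I]^U,\\
\nu_i(I,R)&=\int_B(-E_I)^{i-1}(-E_{\mathfrak m})^{d-i}\cdot[E_I]^0 .
\end{aligned}$$
*Moreover, let $\kappa$ be infinite, let $1\le i\le d-2$, and let $\mu$ stand for any of $m,c,\nu$.*

1. *If $\dim R/I<d$ and $f\in I$ is general, then $\mu_i(I,R/fR)=\mu_{i+1}(I,R)$.*
2. *If $x\in\mathfrak m$ is general, then $\mu_i(I,R/xR)=\mu_i(I,R)$.*

**Theorem B.** *Let $R$ be equidimensional and universally catenary, with $\operatorname{ht}I\ge1$. Let $t\in\mathfrak m$ satisfy $\operatorname{ht}(t)=1$ and $\operatorname{ht}(I,t)\ge2$. Suppose that some minimal prime $Q$ of $G$ contains $t$. Let $s$ be the maximum of $\dim R/(Q\cap R)$ over all such $Q$, and put $j=d-1-s$. Then*
$$c_j(I,R/tR)>c_j(I,R).$$

### Previous work

Gaffney and Gassler [GG] proved intersection formulas and a specialization principle for analytic germs. The algebraic definition of the $c_i$ is due to Achilles and Manaresi [AM]. Cutting results for the $c_i$ by elements of $I$ appear in [Ci, Proposition 2.11] and [PTUV, Corollary 2.2].

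Polini, Trung, Ulrich and Validashti [PTUV, Theorem 3.3] showed that, in the situation of Theorem B, *some* Segre number increases. Their theorem also allows several parameters. It is proved by induction using general elements, and is the key step in their criterion for integral dependence. To my knowledge, [CC] contains the only earlier proofs of Theorems A and B as stated.

### What is new

For a finitely generated graded $\mathcal R$-module $M$, put
$$P_M(v,n)=\ell(M_v/\mathfrak m^nM_v)\qquad(v,n\gg0).$$
If $\dim M\le d$, put $c_i(M)=\langle P_M\rangle_{i-1,\,d-i}$ for $1\le i\le d$. We deduce Theorem B from the following inequality, which appears to be new.

**Theorem C.** *Let $R$ be any Noetherian local ring of dimension $d$. Let $t\in\mathfrak m$ satisfy $\dim R/tR=d-1$, and let $1\le j\le d-1$. If $c_j(G/tG)=0$, then*
$$c_j(I,R/tR)\ \ge\ c_j(I,R)+c_{j+1}(G/tG).$$

The proof of Theorem B in [CC] enlarges the residue field and chooses elements that remain general after localization. It then uses the description of Segre numbers by cycles [CPU, Theorem C], passes to a polar scheme, localizes to dimension two, and proves an excess inequality there. Our proof needs none of these steps. It compares one coefficient of $P_M$ along an exact sequence.

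For Theorem A, the proof in [CC] uses Thorup's rational equivalence over a Noetherian base [Th], Rees's lemma on superficial elements, and the compatibility of general sections with the decomposition of $[E_I]$. We use intersection theory only over the field $\kappa$. The three formulas are read off from three Hilbert polynomials, and all the cutting formulas follow by permuting a regular sequence of length two. The identification of the cycles in the first two formulas is essentially that of [CC, Proposition 3.4]. We reprove it and claim no novelty for it.

No result of [CC], [CPU] or [PTUV] is assumed. Sections 3 and 4 are independent.

## 2. Standard facts

**Hilbert polynomials** (van der Waerden; see [HHRT, §4] and [KT, §4]). Let $F$ be a finitely generated bigraded module over a standard bigraded $\kappa$-algebra, with associated sheaf $\widetilde F$. For $v,n\gg0$, the length $\ell(F_{v,n})$ equals the polynomial $\chi_F(v,n)=\chi(\widetilde F(v,n))$. Its degree is $\dim\operatorname{Supp}\widetilde F\le\dim F-2$, where the zero polynomial has degree $-\infty$. If $h_1,h_2$ are the first Chern classes of $\mathcal O(1,0)$ and $\mathcal O(0,1)$, then
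$$\langle\chi_F\rangle_{a,b}=\int h_1^ah_2^b\cdot[\widetilde F]_{a+b}\ \ge0\qquad\text{whenever }a+b\ge\deg\chi_F. \tag{1}$$
Here $[\ \cdot\ ]_r$ denotes the associated $r$-dimensional cycle.

Put $S=\bigoplus_{v,n}\mathfrak m^nI^v$. A finitely generated bigraded $S$-module whose components have finite length is killed by a power of $\mathfrak m$. Filtering it by powers of $\mathfrak m$ shows that the facts above apply to it too.

**Dimensions.** We have $\dim G=d$, $\dim\mathcal R\le d+1$ and $\dim B\le d$. Passing to an associated graded module does not increase dimension. For a finitely generated extension of Noetherian domains $D_0\subseteq D$, we have $\dim D\le\dim D_0+\operatorname{trdeg}_{D_0}D$. See [Ma, §15] and [BH, §4.5].

If $R$ is equidimensional and universally catenary, then $G$ is equidimensional (Ratliff; see [HIO, (18.24)] and [Ma, §31]). This fact, also used in [CC], enters only in deducing Theorem B from Theorem C.

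**Differences.** If $\deg P\le a+b+1$, then Taylor's formula shows that $P(v+p,n+q)-P(v,n)$ has degree at most $a+b$, and
$$\big\langle P(v+p,n+q)-P(v,n)\big\rangle_{a,b}=p\langle P\rangle_{a+1,b}+q\langle P\rangle_{a,b+1}. \tag{2}$$

For a finitely generated graded $\mathcal R$-module $M$, the function $P_M(v,n+1)$ is the Hilbert polynomial of $\operatorname{gr}_{\mathfrak m}(M)[z]$, where $\deg z=(0,1)$. Hence **$P_M$ has degree at most $\dim M-1$, and its top-degree coefficients are nonnegative.**

Put $A=\operatorname{gr}_{\mathfrak m}(\mathcal R)$ and $\Gamma=\operatorname{gr}_{\mathfrak m}(G)$. Then $\chi_A$ and $\chi_\Gamma$ are the first differences in $n$ of $P_{\mathcal R}$ and $P_G$. They have degrees at most $d-1$ and $d-2$. By (2) and the definitions, $c_i(I,R)=c_i(G)$ for $1\le i\le d$. For $1\le i\le d-1$ we also get
$$\begin{aligned}
m_i(I,R)&=\langle\chi_A\rangle_{i,\,d-1-i}=\langle P_{\mathcal R}\rangle_{i,\,d-i},\\
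c_i(I,R)&=\langle\chi_\Gamma\rangle_{i-1,\,d-1-i}=\langle P_G\rangle_{i-1,\,d-i}.
\end{aligned}\tag{3}$$

## 3. Proof of Theorem A

We have $B=\operatorname{BiProj}S$, with $\mathcal O(1,0)=I\mathcal O_B$ and $\mathcal O(0,1)=\mathfrak m\mathcal O_B$. Also $E_I=\operatorname{BiProj}(S/IS)$, and $E_{\mathfrak m}=\operatorname{BiProj}A$ is the closed fibre, which is projective over $\kappa$.

We recall how the products in Theorem A are evaluated, from right to left. If $V\not\subseteq E_{\mathfrak m}$ is integral of dimension $r$, then $E_{\mathfrak m}\cdot[V]=[E_{\mathfrak m}\cap V]_{r-1}$. On cycles in the closed fibre, $-E_I$ and $-E_{\mathfrak m}$ act as $h_1$ and $h_2$, and $\int$ is the degree over $\kappa$. Components of too small a dimension contribute zero.

### The intersection formulas

The module $(S/IS)_{v,n}=\mathfrak m^nI^v/\mathfrak m^nI^{v+1}$ maps onto $\mathfrak m^nG_v$ with kernel
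$$K_{v,n}=(\mathfrak m^nI^v\cap I^{v+1})/\mathfrak m^nI^{v+1}.$$
The same kernel occurs in the exact sequence
$$0\to K_{v,n}\to I^{v+1}/\mathfrak m^nI^{v+1}\to I^v/\mathfrak m^nI^v\to G_v/\mathfrak m^nG_v\to0 .$$
Thus $K$ is an ideal of $S/IS$ with components of finite length, and
$$\chi_K(v,n)=P_{\mathcal R}(v+1,n)-P_{\mathcal R}(v,n)+P_G(v,n).$$
By (2) and (3),
$$\nu_i(I,R)=\langle\chi_K\rangle_{i-1,\,d-i}. \tag{4}$$

The subscheme $W=\operatorname{BiProj}\bigoplus\mathfrak m^nG_v$ of $E_I$ defined by $K$ is the blow-up of $\operatorname{Proj}G$ along $\mathfrak m$. So
$$Z:=W\cap E_{\mathfrak m}=\operatorname{BiProj}\Gamma$$
is a Cartier divisor on $W$. Since $\widetilde K$ is supported on $E_{\mathfrak m}$, it follows that $W$ is the schematic closure of $E_I\setminus E_{\mathfrak m}$. In dimension $d-1$ we therefore have
$$[E_I]^U=[W],\qquad [E_I]^0=[\widetilde K].$$

Next,
$$E_{\mathfrak m}\cdot[B]_d=[E_{\mathfrak m}]_{d-1},\qquad E_{\mathfrak m}\cdot[W]_{d-1}=[Z]_{d-2}.$$
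Indeed, $\dim B\le d$ and $\dim W\le d-1$. So the local ring $\mathcal O$ of $B$ or $W$ at a generic point of the right-hand side is one-dimensional, and its minimal primes $\mathfrak p$ correspond to components of dimension $d$ or $d-1$, respectively. Equality of coefficients is then the usual formula
$$\ell(\mathcal O/y\mathcal O)=\sum_{\mathfrak p}\ell(\mathcal O_{\mathfrak p})\,\ell(\mathcal O/(\mathfrak p,y))$$
for a nonzerodivisor $y$ [Fu, Lemma A.2.7].

The three right-hand sides in Theorem A are thus
$$\int h_1^ih_2^{d-1-i}[\widetilde A]_{d-1},\qquad \int h_1^{i-1}h_2^{d-1-i}[\widetilde\Gamma]_{d-2},\qquad \int h_1^{i-1}h_2^{d-i}[\widetilde K]_{d-1}.$$
By (1), (3) and (4), they equal $m_i(I,R)$, $c_i(I,R)$ and $\nu_i(I,R)$.

### The cutting formulas

We use the following observation.

$(*)$ *Let $D$ be an effective Cartier divisor on a Noetherian scheme. If a locally principal closed subscheme $H$ contains no associated point of $D$, then $H$ is the schematic closure of $H\setminus D$.*

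At a point of $D\cap H$, the local equations of $D$ and $H$ form a regular sequence. It remains regular in the opposite order. So the equation of $D$ is a nonzerodivisor on $H$, which proves $(*)$.

Let $J=I$ and $\epsilon=(1,0)$ in case 1, and let $J=\mathfrak m$ and $\epsilon=(0,1)$ in case 2. An element $g\in J$ gives a section of $J\mathcal O_B=\mathcal O(\epsilon)$. Let $H$ be its zero scheme. For general $g$, the ring $R/gR$ has dimension $d-1$, and $H$ contains no associated point of $E_I$, $E_{\mathfrak m}$ or $Z$. This is because these conditions exclude only finitely many proper submodules of $J$, and each has proper image in $J/\mathfrak mJ$ by Nakayama's lemma.

Use bars for the objects attached to $R/gR$. The blow-up $\overline B\subseteq B$ is the strict transform of $V(g)$, that is, the schematic closure of $H\setminus E_I$. By $(*)$, $\overline B=H$. Hence $\overline W$ is the schematic closure of
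$$(E_I\cap H)\setminus E_{\mathfrak m}=(W\cap H)\setminus Z .$$
By $(*)$ applied on $W$, we get $\overline W=W\cap H$.

So $\overline E_{\mathfrak m}=E_{\mathfrak m}\cap H$ and $\overline Z=Z\cap H$. These are Cartier divisors of class $\mathcal O(\epsilon)$ on $E_{\mathfrak m}$ and $Z$. Writing $w=(v,n)$, we obtain
$$\chi_{\overline A}(w)=\chi_A(w)-\chi_A(w-\epsilon),\qquad \chi_{\overline\Gamma}(w)=\chi_\Gamma(w)-\chi_\Gamma(w-\epsilon).$$
Now (2) and (3) give the cutting formulas for $m_i$ and $c_i$. Adding them gives those for $\nu_i$. ∎

## 4. Proofs of Theorems C and B

In this section, modules are finitely generated graded $\mathcal R$-modules. For $\dim M\le d$ we also use the coefficients of $P_M$ in degree $d-2$:
$$c'_j(M)=\langle P_M\rangle_{j-1,\,d-1-j}\qquad(1\le j\le d-1).$$
Section 2 gives the following, where $M(1)_v=M_{v+1}$.

- **(a)** All $c_i(M)$ are nonnegative, and they vanish if $\dim M<d$. If they all vanish, then $c'_j(M)\ge0$.
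- **(b)** $c_i(M(1))=c_i(M)$ and $c'_j(M(1))=c'_j(M)+c_{j+1}(M)$.
- **(c)** If $\dim R/tR=d-1$, then $c_j(I,R/tR)=c'_j(\operatorname{gr}_I(R/tR))$.

Additivity of leading coefficients such as the $c_i$ is well known. The next lemma carries the classical Artin–Rees proof of additivity one degree further.

**Lemma.** *Let $\dim M\le d$ and let $N\subseteq M$ be a graded submodule. Then $c_i(M)=c_i(N)+c_i(M/N)$ for all $i$. Moreover, the defect*
$$\delta=c'_j(N)+c'_j(M/N)-c'_j(M)$$
*is zero if $c_j(N)=0$, and is at least $c_j(N)$ if $N\subseteq\mathfrak mM$.*

*Proof.* Suppose $N\subseteq\mathfrak m^aM$, with $a\in\{0,1\}$. By Artin–Rees there is $k\ge a$ such that
$$\mathfrak m^{n-a}N\ \subseteq\ N\cap\mathfrak m^nM\ \subseteq\ \mathfrak m^{n-k}N\qquad(n\ge k).$$
Sum each of the two successive quotients over $n\ge k$. This gives two subquotients of the finitely generated bigraded $S$-module $\bigoplus_{n\ge k}\mathfrak m^{n-k}N$, both with components of finite length. Put $\Phi=P_M-P_{M/N}$, the length of $N_v/(N_v\cap\mathfrak m^nM_v)$. The two Hilbert polynomials are
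$$P_N(v,n-a)-\Phi(v,n)\qquad\text{and}\qquad\Phi(v,n)-P_N(v,n-k).$$

Their sum has degree at most $d-2$. Their top-degree coefficients are nonnegative and cannot cancel, so each has degree at most $d-2$. This proves that the $c_i$ are additive. Now apply $\langle\ \cdot\ \rangle_{j-1,\,d-1-j}$ to both polynomials. By (1) and (2),
$$a\,c_j(N)\le\delta\le k\,c_j(N).$$
Both remaining claims follow. ∎

### Proof of Theorem C

Put $C=G/tG$, $T=(0:_Gt)$ and $\overline G=\operatorname{gr}_I(R/tR)$. Since $G/T\cong tG$, additivity gives $c_i(T)=c_i(C)$ for all $i$. The hypothesis $c_j(C)=0$ thus gives $c_j(T)=0$ and $c_j(tG)=c_j(G)$. Apply the Lemma to the submodules $T$ and $tG$ of $G$, noting that $tG\subseteq\mathfrak mG$:
$$c'_j(T)+c'_j(tG)-c'_j(G)=0,\qquad c'_j(tG)+c'_j(C)-c'_j(G)\ge c_j(G).$$
Subtracting,
$$c'_j(C)-c'_j(T)\ge c_j(G). \tag{5}$$

Now consider the ideal
$$L=\bigoplus_{v\ge0}(tR\cap I^v)/tI^v$$
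of $\mathcal R/t\mathcal R$. It is the analogue of the correction term in Singh's formula for the Hilbert function of a hypersurface section [Si]. There is an exact sequence
$$0\to N\to T\xrightarrow{\ t\ }L(1)\to L\to C\to\overline G\to0, \tag{6}$$
where $N$ is defined as the kernel. The map marked $t$ sends the class of $y\in I^v$, with $ty\in I^{v+1}$, to the class of $ty$. The later maps are the natural ones. In degree $v$, image and kernel are both equal to

- $(tI^v\cap I^{v+1})/tI^{v+1}$ at $L(1)$;
- $\big((tR\cap I^{v+1})+tI^v\big)/tI^v$ at $L$;
- $\big((tR\cap I^v)+I^{v+1}\big)/(tI^v+I^{v+1})$ at $C$.

Each $L_v$ is killed by $t$ and by $I^v$. Being finitely generated, $L$ is killed by $t$ and by a power of $I$. So it has a finite filtration whose factors are $C$-modules, each a quotient of a finite sum of shifts of $C$. Hence $\dim L\le d$ and $c_j(L)=0$.

It follows that $c_j$ vanishes on every term of (6), and on all their submodules. By the Lemma, $c'_j$ is additive along (6), as are all the $c_i$.

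Since $\dim\overline G<d$, all $c_i(\overline G)$ vanish. Exactness at $C$ then gives $c_{j+1}(L)\ge c_{j+1}(C)$. The alternating sum of $c_i$ along (6) gives $c_i(N)=c_i(T)-c_i(C)=0$ for all $i$, so $c'_j(N)\ge0$ by (a).

Finally, take the alternating sum of $c'_j$ along (6), and use (b) and (5):
$$c'_j(\overline G)=\big(c'_j(C)-c'_j(T)\big)+c_{j+1}(L)+c'_j(N)\ \ge\ c_j(G)+c_{j+1}(C).$$
By (c), this is the assertion. ∎

### Proof of Theorem B

The height conditions give $\dim R/tR=d-1$ and $0\le s\le d-2$. By Theorem C, it suffices to show that $c_j(G/tG)=0$ and $c_{j+1}(G/tG)>0$.

Take a graded prime filtration of $G/tG$. Its factors are shifts of domains $D=G/Q$ with $t\in Q$. Those of dimension less than $d$ contribute nothing to the $c_i$. Since $G$ is equidimensional, the primes $Q$ of the remaining factors are exactly the minimal primes of $G$ that contain $t$.

For such a factor, put $r=\dim D_0=\dim R/(Q\cap R)\le s$. For fixed large $v$, the Hilbert–Samuel polynomial of the $D_0$-module $D_v$ is
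$$P_D(v,n)=e(D_0)\operatorname{rank}_{D_0}(D_v)\,\frac{n^r}{r!}+(\text{lower powers of }n).$$
Since $d-j=s+1>r$, we get $c_j(D)=0$. Thus $c_j(G/tG)=0$.

Now choose a factor with $r=s$. The function $\operatorname{rank}_{D_0}(D_v)$ is the Hilbert function of $D\otimes_{D_0}\operatorname{Frac}(D_0)$. This is a standard graded algebra of dimension $\operatorname{trdeg}_{D_0}D\ge d-s=j+1$. So the rank is eventually a polynomial in $v$ of degree at least $j$, with positive leading coefficient. Its degree is exactly $j$, because $\deg P_D\le d-1=j+s$. Therefore
$$c_{j+1}(G/tG)\ge c_{j+1}(D)=\langle P_D\rangle_{j,s}>0 .$$
This proves Theorem B. ∎

**Remark 1.** The same proof works in any Noetherian local ring if $s$ is defined using only the primes $Q\ni t$ with $\dim G/Q=d$. One needs only that such a prime exists, that $s\le d-2$, and that $\dim R/tR=d-1$.

**Remark 2.** Equality can hold in Theorem C with a nonzero correction term. Take $R=\kappa[[x,t]]$, $I=(x^2,xt)$ and $j=1$. Then $(G/tG)_v\cong\mathfrak m^v/(t\mathfrak m^v+x\mathfrak m^{v+1})$ has length $v+2$, so $c_1(G/tG)=0$ and $c_2(G/tG)=1$. Here $c_1(I,R)=1$ and $c_1(I,R/tR)=2$.
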